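\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{{\bf H}}
\newcommand{\RR}{{\bf R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{A Brascamp--Lieb theorem for the Dirichlet heat flow\\ in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Log-concavity is not preserved by the heat flow in the hyperbolic space $\HH^N$.
We show that, for $N\ge3$, a natural strengthening of it is preserved by the Dirichlet heat flow
in every convex domain whose boundary has nonnegative sectional curvature,
and in every horoconvex domain. For such a domain $\Omega$, of any size, we obtain:
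\begin{itemize}
\item the Dirichlet heat kernel $\Gamma_\Omega(\cdot,y,t)$ is strictly log-concave for all $y\in\Omega$ and $t>0$;
\item if $\Omega$ is bounded and $0\le\gamma\le1$, every positive solution of the Dirichlet problem for
$-\Delta u=\lambda u^\gamma$ is strictly $(1-\gamma)/2$-concave.
\end{itemize}
The curvature threshold is sharp. The results extend to symmetric spaces of complex type of any rank.
\end{abstract}

\section{Introduction}

Two theorems underlie the concavity theory of boundary value problems in a convex domain $\Omega$ of $\RR^N$.
\begin{itemize}
\item[(a)] The Dirichlet heat flow preserves log-concavity, also in the presence of a convex potential.
Hence the Dirichlet heat kernel and the first Dirichlet eigenfunction are log-concave.
This is due to Brascamp and Lieb \cite{BL}; see also \cite{Ko}.
\item[(b)] If $\Omega$ is bounded and $0\le\gamma\le1$, a positive solution of $-\Delta u=\lambda u^\gamma$
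vanishing on $\partial\Omega$ is $(1-\gamma)/2$-concave. See \cite{Ka,Ke}.
\end{itemize}
Here $u$ is $\alpha$-concave if $u^\alpha$ is concave, and $0$-concave means log-concave.

Both statements fail in hyperbolic space, where the first eigenfunction of a convex domain
may have nonconvex superlevel sets \cite{Sh,Bo}.
Ishige, Salani and Takatsu \cite{IST} recovered them for rotationally symmetric solutions on balls,
and deduced that the heat kernel of $\HH^N$ is log-concave.
For two elliptic problems, symmetry has since been replaced by horoconvexity.
Log-concavity of the first eigenfunction was proved by Wei and Xiao \cite{WX} for small diameter,
by Dai, Ennis, Nguyen and Wei \cite{DENW} for $N=2$, and by Zhang and Zhou \cite{ZZ2} for all $N$.
The torsion problem $(\gamma=0)$ is treated in \cite{ZZ1} for small diameter,
and a remark in \cite{ZZ2} states that this restriction can be removed.

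For the parabolic problem without symmetry, the known result is negative.
Ishige, Takatsu and Tokunaga \cite{ITT} asked whether the Dirichlet heat flow on a curved manifold
preserves any concavity property. They proved that no property of the form ``$F(u)$ is concave'' is preserved
unless the domain is flat, and left open the possibility of other notions.
In this paper we give an affirmative answer in $\HH^N$, $N\ge3$, and use it to prove (a) and (b) there.
\medskip

Let us fix the setting. Throughout, $N\ge3$ and $(\HH^N,g)$ has curvature $-1$.
For a $C^2$ function $w$ and tangent vectors $e$, $f$ at the same point, set
\begin{equation}\label{Q}
Q_w(e,f):=\nabla^2w(e,e)+\nabla^2w(f,f)-2\,|\nabla w\wedge e\wedge f|,
\end{equation}
where $|\nabla w\wedge e\wedge f|$ is the volume of the parallelepiped spanned by the three vectors.

\begin{definition}
A $C^2$ function $w$ is \emph{pluriconvex} if $Q_w\ge0$,
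and \emph{strictly pluriconvex} if $Q_w(e,f)>0$ whenever $(e,f)\neq(0,0)$.
A continuous function is \emph{pluriconvex} if near each point it is a uniform limit of $C^2$ pluriconvex functions.
\end{definition}

Taking $f=0$, we see that pluriconvex functions are convex and that strictly pluriconvex functions have positive definite Hessian.
Distance functions from points and Busemann functions are pluriconvex.
The class is closed under sums, suprema and composition with convex nondecreasing functions (see Section~2).

We call a domain of $\HH^N$ \emph{admissible} if it is the union of an increasing sequence of convex $C^2$ domains
whose principal curvatures satisfy
\begin{equation}\tag{C}\label{C}
\kappa_i\kappa_j\ge1\quad\mbox{for}\quad i\neq j.
\end{equation}
By the Gauss equation, \eqref{C} says that the boundary has nonnegative sectional curvature.
Every \emph{horoconvex} domain, that is, the nonempty interior of an intersection of closed horoballs, is admissible.
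So are $\HH^N$ itself and the tubes around a geodesic.

Consider the problem
\begin{equation}\tag{{\bf P}}\label{P}
\left\{
\begin{array}{ll}
\partial_tu=\Delta u-Vu-\lambda u^\nu & \mbox{in}\quad\Omega\times(0,\infty),\\[2pt]
u=0 & \mbox{on}\quad\partial\Omega\times(0,\infty),\\[2pt]
u(\cdot,0)=\varphi & \mbox{in}\quad\Omega,
\end{array}\right.
\end{equation}
where $\lambda\ge0$, $\nu\ge1$, $V\ge0$ is continuous and $\varphi\ge0$ is bounded.
By its solution we mean the bounded nonnegative function satisfying
$u(t)=P_t\varphi-\lambda\int_0^tP_{t-s}(u(s)^\nu)\,ds$,
where $P_t$ is the Dirichlet semigroup of $\Delta-V$ in $\Omega$.
The following is our main result.

\begin{theorem}\label{T1}
Let $D\subset\Omega$ be admissible domains of $\HH^N$, and let $V\ge0$ be pluriconvex in $\Omega$.
Let $\varphi=e^{-w_0}{\bf 1}_D$, where $w_0$ is pluriconvex and bounded below in $D$.
Then the solution $u$ of \eqref{P} is positive, and $-\log u(\cdot,t)$ is pluriconvex in $\Omega$ for every $t>0$.
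In particular, $u(\cdot,t)$ is log-concave.
\end{theorem}

\begin{corollary}\label{C1}
Let $\Omega$ be admissible.
\begin{itemize}
\item[{\rm(i)}] The probability that Brownian motion stays in $\Omega$ up to time $t$
is a log-concave function of the starting point.
\item[{\rm(ii)}] Let $\Omega$ be bounded, let $V\ge0$ be bounded and pluriconvex,
and let $\phi>0$ be a first Dirichlet eigenfunction of $-\Delta+V$. Then $-\log\phi$ is pluriconvex.
\end{itemize}
\end{corollary}

For the Dirichlet heat kernel $\Gamma_\Omega$ of $\Delta$ the conclusion is strict, and it characterizes the admissible domains.

\begin{theorem}\label{T2}
For a convex domain $\Omega$ of $\HH^N$ the following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $\Omega$ is admissible;
\item[{\rm(ii)}] $-\log\Gamma_\Omega(\cdot,y,t)$ is strictly pluriconvex for all $y\in\Omega$ and $t>0$;
\item[{\rm(iii)}] $-\log\Gamma_\Omega(\cdot,y,t)$ is pluriconvex for some $y\in\Omega$ and $t>0$.
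\end{itemize}
In particular, $\nabla^2\log\Gamma_\Omega(\cdot,y,t)<0$ in every horoconvex domain, for every pole and every time.
\end{theorem}

Next we obtain assertion (b), with the Euclidean exponent and in the whole range of $\gamma$. Set
\[
\Phi_\alpha(s):=\frac{1-s^\alpha}{\alpha}\quad(\alpha>0),\qquad\Phi_0(s):=-\log s.
\]

\begin{theorem}\label{T3}
Let $\Omega$ be a bounded admissible domain, $\lambda>0$ and $0\le\gamma\le1$.
Let $u\in C^2(\Omega)\cap C(\overline\Omega)$ satisfy
\begin{equation}\tag{{\bf E}}\label{E}
-\Delta u=\lambda u^\gamma,\quad u>0\quad\mbox{in}\quad\Omega,\qquad u=0\quad\mbox{on}\quad\partial\Omega.
\end{equation}
Then $\Phi_{(1-\gamma)/2}(u)$ is strictly pluriconvex. In particular, $u$ is strictly $(1-\gamma)/2$-concave.
\end{theorem}

The method also works in higher rank. Let $K$ be a compact connected Lie group with a bi-invariant metric,
$\mathfrak k$ its Lie algebra and $G$ its complexification.
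We call $M=G/K$ a \emph{symmetric space of complex type}.
Examples are $\RR^N$, $\HH^3$, the space of positive definite Hermitian matrices, and their products.
The formula $(iA)\times(iB):=i[A,B]$ on $i\mathfrak k$ defines a parallel product on $TM$.
On $M$ we define pluriconvexity by replacing $|\nabla w\wedge e\wedge f|$ in \eqref{Q} with $|\langle\nabla w,e\times f\rangle|$.
We call a domain $\Omega\subset M$ admissible if each of its compact subsets lies in a set $\{\rho<0\}\subset\Omega$
with $\rho$ pluriconvex on $M$.

\begin{theorem}\label{T4}
In a symmetric space of complex type, balls and horoconvex domains are admissible.
Theorem~{\rm\ref{T1}}, Corollary~{\rm\ref{C1}}, the implication {\rm(i)$\Rightarrow$(ii)} of Theorem~{\rm\ref{T2}},
and Theorem~{\rm\ref{T3}} all hold there.
\end{theorem}

We explain the idea of the proofs.
On $G/K$, and so on $\HH^3=SL(2,{\bf C})/SU(2)$, a function is pluriconvex exactly when its lift to $G$ is plurisubharmonic.
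Theorem~\ref{T1} was suggested by Berndtsson's complex Pr\'ekopa theorem \cite{Be}
and its version for compact group actions \cite{DZZ}, although we use neither.
In $\HH^N$ we write the minimum of \eqref{Q} at a point as $X\overline Xw$,
where $X$ is a complex Killing field attached to a totally geodesic copy of $\HH^3$.
This field commutes with $\Delta$. The main point, in Lemma~\ref{key}, is that
each of the $N-3$ remaining directions contributes a term of the right sign.
As in \cite{BIS}, we treat the minimum as a viscosity supersolution.
Theorem~\ref{T3} then follows by a continuity argument in the manner of \cite{CF},
in which we deform $\gamma$ starting from $\gamma=1$.

\begin{remark}\rm
\begin{itemize}
\item[(i)] The closest earlier work is \cite{ZZ2}.
For the first eigenfunction $e^{-w}$ of a smooth, bounded, strictly horoconvex domain with $N\ge3$,
Zhang and Zhou prove that $\nabla^2w>0$ and that $|\nabla w|^2\det\big((\nabla^2w)^{-1}|_\Pi\big)<1$
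for all planes $\Pi$ orthogonal to $\nabla w$.
These two inequalities together are equivalent to strict pluriconvexity, so this case of Theorem~\ref{T3} is theirs.
Their argument is elliptic. Condition \eqref{C} is also known to be preserved by several curvature flows; see \cite{ACW}.
\item[(ii)] The constant $1$ in \eqref{C} cannot be lowered, even if one asks only for convex superlevel sets
(Proposition~\ref{sharp}).
\item[(iii)] The proof needs three dimensions. We do not know whether the Dirichlet heat kernel
of every horoconvex domain of $\HH^2$ is log-concave.
\end{itemize}
\end{remark}

Section~2 collects properties of pluriconvex functions and admissible domains.
Section~3 contains the key lemma and the parabolic results, and Section~4 the proofs of Theorems~\ref{T3} and \ref{T4}.
The Appendix shows that the threshold in \eqref{C} is sharp.

\section{Preliminaries}

We write $r$ for the distance from an arbitrary fixed point. For $w\in C^2$ we define the continuous function
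\[
\mu_w(x):=\min\{Q_w(e,f)\ |\ e,f\in T_x\HH^N,\ |e|^2+|f|^2=1\}.
\]

\subsection{Pluriconvex functions}

\begin{lemma}\label{basic}
Let $D\subset\HH^N$ be open.
\begin{itemize}
\item[{\rm(i)}] A pluriconvex function $w$ in $D$ is, on each $D'\Subset D$, a uniform limit of smooth pluriconvex functions
bounded below by $\inf_Dw$. If $D=\HH^N$, these can be taken smooth and pluriconvex on all of $\HH^N$.
The two definitions of pluriconvexity agree for $C^2$ functions.
\item[{\rm(ii)}] A finite-valued pointwise limit of a sequence of pluriconvex functions is pluriconvex.
\item[{\rm(iii)}] If $w_1,\dots,w_k$ are pluriconvex and $\Psi$ is convex and nondecreasing in each variable,
then $\Psi(w_1,\dots,w_k)$ is pluriconvex. A finite-valued supremum of pluriconvex functions is pluriconvex.
\end{itemize}
\end{lemma}
{\bf Proof.}
The quantity $Q_w(e,f)$ is concave and positively homogeneous in $(\nabla w,\nabla^2w)$.
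Hence the $C^2$ pluriconvex functions form a convex cone which is closed in $C^2$ and invariant under isometries.
For a smooth probability density $\chi$ on the isometry group, supported near the identity, set
\[
w_\chi(x):=\int w(hx)\chi(h)\,dh.
\]
The action is transitive, so derivatives in $x$ can be moved onto $\chi$.
Thus $w_\chi$ is smooth, and $w\mapsto w_\chi$ is continuous from $C^0_{\rm loc}$ to $C^2_{\rm loc}$.
Splitting $\chi$ by a partition of unity and using the local approximations of $w$, we obtain $Q_{w_\chi}\ge0$.
As the support of $\chi$ shrinks, $w_\chi\to w$ locally uniformly, and in $C^2_{\rm loc}$ if $w\in C^2$. This proves (i).

Pointwise convergence $w_j\to w$ of convex functions is locally uniform.
Hence $(w_j)_\chi\to w_\chi$ in $C^2_{\rm loc}$, which gives (ii).
For smooth $\Psi$ and $w_i$, the chain rule gives $Q_{\Psi(w_1,\dots,w_k)}\ge\sum_i\partial_i\Psi\,Q_{w_i}$.
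Then (iii) follows by approximation, since a supremum of continuous functions is a pointwise limit of a sequence of finite maxima.
\quad$\Box$
\medskip

We use the following criterion. Let $w\in C^2$ satisfy $|\nabla w|=1$,
and suppose that its level sets have positive principal curvatures satisfying \eqref{C}.
If $e'$, $f'$ are the projections of $e$, $f$ orthogonal to $\nabla w$, and $H=\nabla^2w$, then
\begin{equation}\label{crit}
H(e,e)+H(f,f)\ge2\sqrt{H(e',e')H(f',f')-H(e',f')^2}\ge2|e'\wedge f'|.
\end{equation}
So $w$ is pluriconvex. Since $\nabla^2r=\coth r\,(g-dr\otimes dr)$, the function $r=\lim_{\epsilon\to0}\max\{r,\epsilon\}$ is pluriconvex.
By Lemma~\ref{basic}~(ii), so is every Busemann function.
Since $\coth r>1$ and $\nabla^2(r^2)>0$, the same computation shows that $r^2$ is strictly pluriconvex.

\begin{lemma}\label{somewhere}
If $v\in C^2(\Omega)$ and $\emptyset\ne\{v<a\}\Subset\Omega$ for some $a$, then $\mu_v>0$ at some point.
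\end{lemma}
{\bf Proof.}
For small $\epsilon>0$ the function $v-\epsilon r^2$ has a local minimum.
There $\nabla v=\epsilon\nabla(r^2)$ and $\nabla^2v\ge\epsilon\nabla^2(r^2)$, so $\mu_v\ge\epsilon\mu_{r^2}>0$.
\quad$\Box$

\subsection{Admissible domains}

We call a bounded domain \emph{regular} if it equals $\{\rho<0\}$ for a smooth strictly pluriconvex function $\rho$ on $\HH^N$.
By convexity, $\nabla\rho\ne0$ on its boundary.
Taking $e$ and $f$ in \eqref{Q} along two principal directions, we see that a regular level set of
any $C^2$ pluriconvex function satisfies \eqref{C}. In particular, regular domains are admissible.

\begin{lemma}\label{exhaust}
\begin{itemize}
\item[{\rm(i)}] If $\rho$ is pluriconvex on $\HH^N$, each compact subset of $\{\rho<0\}$
lies in a regular domain $\Omega'\Subset\{\rho<0\}$.
\item[{\rm(ii)}] If $\Omega$ is admissible or horoconvex, it is the union of regular domains $\Omega_1\Subset\Omega_2\Subset\cdots$.
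In particular, horoconvex domains are admissible.
\end{itemize}
\end{lemma}
{\bf Proof.}
By Lemma~\ref{basic} there is a smooth pluriconvex $\tilde\rho\ge-1$ on $\HH^N$
within $\epsilon/2$ of $\max\{\rho,-1\}$ on $\{r^2\le1/\epsilon\}$.
For small $\epsilon>0$ the domain $\Omega'=\{\tilde\rho+\epsilon(1+r^2)<0\}$ satisfies (i).

A horoconvex domain equals $\{\rho<0\}$, where $\rho$ is the supremum of the Busemann functions defining its horoballs.
So (i) applies to it. Next let $D$ be a convex $C^2$ domain satisfying \eqref{C},
with signed distance $\delta$, negative in $D$.
The function $\delta$ is $C^2$ outside $D$ and near $\partial D$.
Its level sets have principal curvatures $(\kappa_i+\tau)/(1+\tau\kappa_i)$, where $\tau=\tanh\delta$, and
\[
(\kappa_i+\tau)(\kappa_j+\tau)-(1+\tau\kappa_i)(1+\tau\kappa_j)=(1-\tau^2)(\kappa_i\kappa_j-1)\ge0.
\]
By \eqref{crit}, $\delta$ is pluriconvex in a neighborhood of $\HH^N\setminus D$.
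Given $R>0$, the function $\rho=\max\{\delta,r-R,-\epsilon\}$ is therefore pluriconvex on $\HH^N$ for small $\epsilon>0$.
Since $\{\rho<0\}=D\cap\{r<R\}$, assertion (ii) follows from (i).
\quad$\Box$

\begin{lemma}\label{bdry}
Let $\Omega$ be regular. Let ${\cal K}$ be a compact subset of $C^2(\overline\Omega)$ whose elements satisfy
$u>0$ in $\Omega$, and $u=0$, $\nabla u\ne0$ on $\partial\Omega$.
Then there is a compact set $E\subset\Omega$ such that $\Phi_\alpha(u)$ is strictly pluriconvex in $\Omega\setminus E$
for all $u\in{\cal K}$ and $\alpha\in[0,1/2]$.
\end{lemma}
{\bf Proof.}
We have
\[
u^{1-\alpha}Q_{\Phi_\alpha(u)}(e,f)=Q_{-u}(e,f)+\frac{1-\alpha}{u}\big(\langle\nabla u,e\rangle^2+\langle\nabla u,f\rangle^2\big).
\]
If the lemma fails, compactness gives $u\in{\cal K}$, $x\in\partial\Omega$ and a pair $(e,f)\ne(0,0)$
tangent to $\partial\Omega$ at $x$ with $Q_{-u}(e,f)\le0$.
Let $\rho$ define $\Omega$, and choose $a>0$ with $-\nabla u(x)=a\nabla\rho(x)$.
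The function $u+a\rho$ vanishes on $\partial\Omega$ and is critical at $x$,
so its Hessian vanishes on $T_x\partial\Omega$.
Thus $Q_{-u}(e,f)=aQ_\rho(e,f)>0$, a contradiction.
\quad$\Box$

\section{Proofs of Theorems~\ref{T1} and \ref{T2}}

A \emph{complex Killing field} is a field $X=X_1+iX_2$ with $X_1$, $X_2$ Killing.
We extend all tensors complex multilinearly and write $|X|^2=\langle X,\overline X\rangle$.
Such a field commutes with $\Delta$, and for real $w$ it satisfies
\begin{equation}\label{killing}
X|\nabla w|^2=2\langle\nabla Xw,\nabla w\rangle,\qquad
X\overline X|\nabla w|^2=2|\nabla Xw|^2+2\langle\nabla X\overline Xw,\nabla w\rangle.
\end{equation}
Given a function $\psi$ and a point $x_0$, we write $A\approx B$ if $|A-B|\le C(|\psi|+|\nabla\psi|)$ at $x_0$,
and $A\gtrsim B$ if $A\ge B-C(|\psi|+|\nabla\psi|)$ at $x_0$.

\begin{lemma}\label{key}
Let $w\in C^4$ and $\psi\in C^2$ near $x_0$, with $\psi\le\mu_w$ and $\psi(x_0)=\mu_w(x_0)$. Let $\sigma\le0$.
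Then there is a complex Killing field $X$ commuting with $\overline X$, with $Z:=X(x_0)$ satisfying $1\le|Z|^2\le2$,
such that the following hold at $x_0$:
\begin{itemize}
\item[{\rm(i)}] $X\overline Xh\ge|Z|^2\mu_h$ for every real $h\in C^2$, and $X\overline Xw=|Z|^2\psi$;
\item[{\rm(ii)}] $\nabla Xw=\psi Z$ and $\nabla X\overline Xw\approx0$;
\item[{\rm(iii)}] with $c:=\sigma Xw(x_0)$,
\[
X\overline X\Delta w+4\re(\overline c\,X\Delta w)+2|c|^2\Delta w\gtrsim|Z|^2\Delta\psi.
\]
\end{itemize}
The constant $C$ depends only on $N$ and on an upper bound for $|\sigma||\nabla w(x_0)|$.
\end{lemma}
{\bf Proof.}
Set $p:=\nabla w$ and $S:=\nabla^2w-\psi g$. Near $x_0$ we have
\begin{equation}\label{S}
S(e,e)+S(f,f)\ge2|p\wedge e\wedge f|\quad\mbox{for all }e,f,
\end{equation}
with equality for some pair $(e,f)\ne(0,0)$ at $x_0$.
\smallskip

\noindent\emph{Step 1: a frame.}
Both sides of \eqref{S} are unchanged when $e+if$ is multiplied by a complex number of modulus one.
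After such a change and a rescaling, the pair is $(e_1,be_2)$ with $e_1$, $e_2$ orthonormal and $0\le b\le1$.
If $b=0$, we choose $e_2$ to minimize $S(e_2,e_2)$ among the unit vectors orthogonal to $e_1$.
Complete $e_1$, $e_2$ to an orthonormal basis such that $p=p_1e_1+p_2e_2+p_3e_3$ with $p_3\ge0$.
We claim that, at $x_0$,
\begin{equation}\label{frame}
p_3=bS_{22},\qquad S_{jj}\ge S_{22}\quad\mbox{for}\quad j\ge4.
\end{equation}
The polynomial $\beta\mapsto S_{11}+\beta^2S_{22}-2\beta p_3$ is nonnegative on $\RR$ and vanishes at $\beta=b$.
This gives the first relation. If $b>0$, the second follows from \eqref{S} for the pair $(e_1,be_j)$,
because $|p\wedge e_1\wedge e_j|\ge p_3$. If $b=0$, it holds by the choice of $e_2$.
\smallskip

\noindent\emph{Step 2: the field $X$.}
Let $\Sigma\cong\HH^3$ be the totally geodesic subspace through $x_0$ tangent to $e_1,e_2,e_3$.
Let $\times$ be its cross product, oriented so that $e_1\times e_2=e_3$. The curvature tensor of $\Sigma$ is
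\begin{equation}\label{curv}
R(Y,W)U=Y\times(W\times U)-W\times(Y\times U).
\end{equation}
Hence the connection $\nabla_Y-iY\times$ on $T\Sigma\otimes{\bf C}$ is flat.
For each $U\in T_{x_0}\Sigma\otimes{\bf C}$ there is therefore a unique field $X_U$ on $\Sigma$ with
\begin{equation}\label{flat}
\nabla_YX_U=iY\times X_U,\qquad X_U(x_0)=U.
\end{equation}
It is a complex Killing field, since $\nabla X_U$ is skew-symmetric. Moreover,
\[
[X_U,\overline{X_W}]=-iX_U\times\overline{X_W}-i\overline{X_W}\times X_U=0.
\]
We extend these fields to $\HH^N$ through the inclusion $\mathfrak{so}(3,1)\subset\mathfrak{so}(N,1)$, which preserves brackets.
Set $Z:=e_1+ibe_2$ and $X:=X_Z$.
At a point of $\Sigma$ where $X_U=e+if$, we have $\nabla_{X_U}\overline{X_U}=-2e\times f$. Hence
\begin{equation}\label{XX}
X_U\overline{X_U}h=\nabla^2h(e,e)+\nabla^2h(f,f)-2\langle\nabla h,e\times f\rangle\ge Q_h(e,f).
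\end{equation}
Equality holds for $h=w$ and $U=Z$ at $x_0$. This proves (i).

Fix $k\in\{1,\dots,N\}$, and let $'$ denote differentiation along $x(s):=\exp_{x_0}(se_k)$.
We shall prove that, at $s=0$,
\begin{gather}
(Xw)'=\psi\langle Z,e_k\rangle,\qquad(X\overline Xw)'\approx0,\label{first}\\
(X\overline Xw)''+4\re\big(\overline c\,(Xw)''\big)+2|c|^2w''\gtrsim|Z|^2\psi''.\label{second}
\end{gather}
Then \eqref{first} is (ii). Summing \eqref{second} over $k$ and commuting $X$, $\overline X$ with $\Delta$ gives (iii).
\smallskip

\noindent\emph{Step 3: directions tangent to $\Sigma$.}
Let $k\le3$. By \eqref{XX}, the Hermitian form
\[
B_x(U,W):=\big(X_U\overline{X_W}w-\psi\langle X_U,\overline{X_W}\rangle\big)(x)
\]
is nonnegative for $x\in\Sigma$ near $x_0$, and $B_{x_0}(Z,Z)=0$.
Hence $B_{x_0}(Z,e_k)=0$, which is the first relation in \eqref{first}.
The velocity $x'$ solves \eqref{flat} along the geodesic, so $X_{e_k}=\overline{X_{e_k}}=x'$ there.
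Consequently,
\begin{align*}
0&\le B_{x(s)}(Z+sce_k,Z+sce_k)\\
&=X\overline Xw+2s\re\big(\overline c\,(Xw)'\big)+s^2|c|^2w''-\psi\,|X+scx'|^2,
\end{align*}
with equality at $s=0$. By \eqref{flat}, the first two derivatives of $|X+scx'|^2$ at $s=0$ are bounded in terms of $|c|$.
Differentiating once and twice at $s=0$, we obtain the rest of \eqref{first}, and \eqref{second}.
\smallskip

\noindent\emph{Step 4: directions normal to $\Sigma$.}
Let $k=j\ge4$. In the hyperboloid model, $x(s)=\cosh s\,x_0+\sinh s\,e_j$.
The constant vectors $e_l$, $l\ne j$, together with $x'(s)$ form a parallel frame, in which we take all components.
We have $X(x)=Ax$ for a complex matrix $A$, skew with respect to the Lorentz product, such that $Ax_0=Z$ and $Ae_j=0$.
The vector $\nabla_X\overline X$ is the tangential part of $\overline AAx$.
By Step 2 and skew-symmetry, $\overline AAx_0=|Z|^2x_0-2be_3$.
Since $x_0=\cosh s\,x-\sinh s\,x'$, along the geodesic we have
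\[
X=\cosh s\,Z,\qquad\nabla_X\overline X=-\cosh s\,\big(2be_3+|Z|^2\sinh s\,x'\big).
\]
Set $m(s):=S_{11}+b^2S_{22}-2bp_3$, so that $m(0)=0$. Then $Xw=\cosh s\,(p_1+ibp_2)$ and
\[
X\overline Xw=\cosh^2s\,(m+|Z|^2\psi)+2b(\cosh^2s-\cosh s)\,p_3-|Z|^2\cosh s\sinh s\,p_j.
\]
Note that $p_j(0)=0$, $p_j'=w''=S_{jj}+\psi$, and $p_l'=S_{lj}$ for $l\ne j$.
Using \eqref{frame}, at $s=0$ we obtain
\begin{equation}\label{normal}
\begin{split}
(Xw)'&=S_{1j}+ibS_{2j},\qquad(Xw)''=p_1+ibp_2+S_{1j}'+ibS_{2j}',\\
(X\overline Xw)'&=m'+|Z|^2\psi',\\
(X\overline Xw)''&=m''+|Z|^2\psi''+2b^2S_{22}-2(1+b^2)S_{jj}.
\end{split}
\end{equation}

We now test \eqref{S} at $x(s)$. For $\ell_1,\ell_2\in\RR$ set
\[
E_1:=e_1+s\ell_1x',\qquad E_2:=e_2+s\ell_2x',\qquad\xi:=be_3+sx'-s^2(\ell_1e_1+\ell_2e_2).
\]
The vector $\xi$ is orthogonal to $E_1$ and $E_2$, and $|E_1\wedge E_2|\ge1$.
Hence $|\xi|\,|p\wedge E_1\wedge E_2|\ge\langle p,\xi\rangle$.
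Since $|\xi|^2=b^2+s^2+O(s^4)$, inequality \eqref{S} for the pair $(E_1,|\xi|E_2)$ gives
\begin{align*}
0&\le S(E_1,E_1)+|\xi|^2S(E_2,E_2)-2\langle p,\xi\rangle\\
&=m+2s(\ell_1S_{1j}+b^2\ell_2S_{2j}-p_j)\\
&\qquad+s^2\big[(\ell_1^2+b^2\ell_2^2)S_{jj}+S_{22}+2\ell_1p_1+2\ell_2p_2\big]+O(s^3),
\end{align*}
with equality at $s=0$. The first derivative at $s=0$ vanishes for all $\ell_1$, $\ell_2$.
So $m'=S_{1j}=bS_{2j}=0$ there, and \eqref{first} follows from \eqref{normal}.

Choose $\ell_1=\sigma p_1(0)$ and $\ell_2=\sigma p_2(0)$, so that $c=\ell_1+ib\ell_2$.
The second derivative at $s=0$ is nonnegative, that is,
\[
m''+4(\ell_1S_{1j}'+b^2\ell_2S_{2j}')+2|c|^2S_{jj}\ge4(S_{jj}+\psi)-2S_{22}-4(\ell_1p_1+\ell_2p_2).
\]
Combining this with \eqref{normal}, we arrive at
\begin{align*}
&(X\overline Xw)''+4\re\big(\overline c\,(Xw)''\big)+2|c|^2w''-|Z|^2\psi''\\
&\qquad\ge2(1-b^2)\big(S_{jj}-S_{22}-2\sigma p_2^2\big)+(4+2|c|^2)\psi.
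\end{align*}
The first term on the right is nonnegative by \eqref{frame}, $b\le1$ and $\sigma\le0$.
This proves \eqref{second} and completes the proof.
\quad$\Box$

\begin{lemma}\label{visc}
Let $u$ be a smooth positive solution of $\partial_tu=\Delta u-Vu-\lambda u^\nu$ in $\Omega\times(0,T]$,
where $V$ is smooth and pluriconvex and $u\le L$. Set $w:=-\log u$ and $\mu(x,t):=\mu_{w(\cdot,t)}(x)$.
Then $\mu$ is a viscosity supersolution in the following sense.
If a smooth function $\psi$ satisfies $\psi\le\mu$ near $(x_0,t_0)$ for $t\le t_0$, with equality at $(x_0,t_0)$, then
\begin{equation}\label{super}
\partial_t\psi\ge\Delta\psi-C(|\psi|+|\nabla\psi|)\quad\mbox{at}\quad(x_0,t_0).
\end{equation}
Here $C$ depends only on $N$, $\lambda$, $\nu$, $L$ and a bound for $|\nabla w|+|\nabla^2w|$ at $(x_0,t_0)$.
\end{lemma}
{\bf Proof.}
We have $\partial_tw=\Delta w-|\nabla w|^2+V+h(w)$, where $h(s):=\lambda e^{-(\nu-1)s}$ is convex.
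Apply Lemma~\ref{key} at time $t_0$ with $\sigma=0$.
By (i), $X\overline Xw(x_0,t)\ge|Z|^2\psi(x_0,t)$ for $t\le t_0$ near $t_0$, with equality at $t_0$.
Hence, by \eqref{killing},
\begin{align*}
|Z|^2\partial_t\psi\ge\partial_tX\overline Xw
&=X\overline X\Delta w-2|\nabla Xw|^2-2\langle\nabla X\overline Xw,\nabla w\rangle\\
&\quad+X\overline XV+h''(w)|Xw|^2+h'(w)X\overline Xw.
\end{align*}
The first term on the right is $\gtrsim|Z|^2\Delta\psi$ by (iii).
The fourth and fifth are nonnegative. The others are $\approx0$ by (i) and (ii).
\quad$\Box$
\medskip

We shall use the strong maximum principle for \eqref{super} in the following form.
\begin{itemize}
\item[(S)] Let $\Omega$ be connected and let $\mu\ge0$ be a continuous viscosity supersolution of \eqref{super}
in $\Omega\times(0,\infty)$, with $C$ locally bounded. If $\mu(x_0,t_0)=0$, then $\mu(\cdot,t_0)\equiv0$.
\end{itemize}
The classical proof compares $\mu$ only with smooth barriers, so it applies to viscosity supersolutions; see \cite{DL}.
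\medskip

\noindent{\bf Proof of Theorem~\ref{T1}.}
\emph{Step 1: smooth data.}
Assume that $\Omega$ is regular, $V,\varphi\in C^\infty(\overline\Omega)$, $\varphi>0$ and $-\log\varphi$ is pluriconvex in $\Omega$, and
\begin{equation}\label{compat}
\varphi=\Delta\varphi=0,\qquad\nabla\varphi\ne0\quad\mbox{on}\quad\partial\Omega.
\end{equation}
Fix $T>0$. The compatibility conditions hold by \eqref{compat}, so
$u\in C^{2+\theta,1+\theta/2}(\overline\Omega\times[0,T])$ for some $\theta\in(0,1)$ (see \cite[Chapter~IV]{LSU}).
The solution is positive and smooth in $\Omega\times(0,T]$.
By the Hopf lemma, $\nabla u\ne0$ on $\partial\Omega\times[0,T]$.
Lemma~\ref{bdry}, applied to $\{u(\cdot,t)\}_{0\le t\le T}$, gives a compact set $E\subset\Omega$
such that $\mu>0$ in $(\Omega\setminus E)\times[0,T]$.
Let $C$ be a constant for which Lemma~\ref{visc} holds throughout $E\times(0,T]$.

Suppose that $\mu$ is negative somewhere. Since $\mu(\cdot,0)\ge0$,
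the function $e^{-(C+1)t}\mu$ attains a negative minimum $-\epsilon$ at a point of $E\times(0,T]$.
Then \eqref{super} with $\psi=-\epsilon e^{(C+1)t}$ gives $(C+1)\psi\ge C\psi$, which is false.
Thus $\mu\ge0$.
\smallskip

\noindent\emph{Step 2: approximation of the data.}
In the general case, let $\Omega_j$ and $D_j=\{\rho_j<0\}$ be regular domains exhausting $\Omega$ and $D$,
as in Lemma~\ref{exhaust}. Choose pluriconvex $V_j\in C^\infty(\overline{\Omega_j})$ with $V_j\ge0$ and $|V_j-V|\le1/j$.

Let $a:=\inf_Dw_0$ and fix $j$. For large $k$, the function
\[
W_k:=\max\{w_0,a+k\rho_j\}\ \ \mbox{in }D_{j+1},\qquad W_k:=a+k\rho_j\ \ \mbox{outside }D_{j+1},
\]
is pluriconvex on $\HH^N$, because the two formulas agree near $\partial D_{j+1}$.
Moreover $W_k\ge a$, and $e^{-W_k}\to\varphi{\bf 1}_{D_j}$ almost everywhere as $k\to\infty$.
Approximate $W_k$ uniformly on $\overline{\Omega_j}$ by a smooth pluriconvex function $W\ge a$.

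Let $\eta>0$ be a first Dirichlet eigenfunction of $-\Delta$ in $\Omega_j$.
By Lemma~\ref{bdry}, $-\log\eta$ is pluriconvex near $\partial\Omega_j$.
Let $\Psi(s,s')\ge\max\{s,s'\}$ be smooth, convex and nondecreasing in each variable, with equality when $|s-s'|\ge1$.
For large $l$, the function $\Psi(W,-\log\eta-l)$ equals $W$ outside an arbitrarily thin boundary layer.
It is therefore pluriconvex in $\Omega_j$. The function
\[
\varphi_j:=\exp\big(-\Psi(W,-\log\eta-l)\big)\le e^{-a}
\]
equals $e^l\eta$ near $\partial\Omega_j$, so it satisfies \eqref{compat}.
Choosing $k$, $W$ and $l$ in turn, we arrange that $\|\varphi_j-\varphi{\bf 1}_{D_j}\|_{L^1(\Omega_j)}\le2^{-j}$.
Then $\varphi_j\to\varphi$ almost everywhere in $\Omega$.
\smallskip

\noindent\emph{Step 3: passage to the limit.}
Let $u_j$ and $P^j_t$ be the solution and the semigroup for $(\Omega_j,V_j,\varphi_j)$.
A continuous path on $[0,t]$ which stays in $\Omega$ stays in $\Omega_j$ for large $j$.
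By the Feynman--Kac formula and dominated convergence, $P^j_tf_j\to P_tf$ pointwise for $t>0$
whenever the $f_j$ are uniformly bounded and $f_j\to f$ almost everywhere.
By comparison,
\[
e^{-\lambda L^{\nu-1}t}P^j_t\varphi_j\le u_j(\cdot,t)\le L:=e^{-a}.
\]
So we may replace $s^\nu$ by the Lipschitz function $\min\{s_+,L\}^\nu$.
The Picard iterates of the integral equation then converge uniformly on bounded time intervals, at a rate independent of $j$.
By induction, each iterate converges pointwise as $j\to\infty$.
Hence $u_j\to u$ pointwise, and $u>0$.
The theorem now follows from Step 1 and Lemma~\ref{basic}~(ii).
\quad$\Box$
\medskip

\noindent{\bf Proof of Corollary~\ref{C1}.}
Apply Theorem~\ref{T1} with $\lambda=0$ and $\varphi=1$. For $V=0$ this gives (i).
In (ii), $e^{\lambda_1t}P_t1$ converges pointwise to a positive multiple of $\phi$ as $t\to\infty$,
where $\lambda_1$ is the first eigenvalue. So Lemma~\ref{basic}~(ii) applies.
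\quad$\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{T2}.}
The function $\Gamma_\Omega(\cdot,y,t)$ tends to zero at $\partial\Omega$, since $\Omega$ is convex,
and at infinity, since it is bounded by the heat kernel of $\HH^N$.
So its positive superlevel sets are relatively compact in $\Omega$.

Assume (i). Apply Theorem~\ref{T1} with $V=0$, $\lambda=0$ and $\varphi={\bf 1}_B/{\rm vol}(B)$,
where $B$ is a ball centered at $y$, and let its radius tend to zero.
By Lemma~\ref{basic}~(ii), $w=-\log\Gamma_\Omega(\cdot,y,t)$ is pluriconvex for all $t>0$.
By Lemma~\ref{somewhere}, $\mu(\cdot,t)\not\equiv0$ for every $t>0$.
Lemma~\ref{visc} and (S) then give $\mu>0$, which is (ii).

Clearly (ii) implies (iii). If (iii) holds, the sets $\{\Gamma_\Omega(\cdot,y,t)>1/j\}$ are, for large $j$,
smooth convex domains satisfying \eqref{C}. They exhaust $\Omega$, so (i) holds.
\quad$\Box$

\section{Proofs of Theorems~\ref{T3} and \ref{T4}}

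In this section $\alpha:=(1-\gamma)/2$.
The parameter $\sigma$ in Lemma~\ref{key} lets us work with $v^2\Delta v$ in place of $\Delta v$.
This plays the role of harmonic concavity in \cite{Ke}.

\begin{lemma}\label{strict}
Let $u$ solve \eqref{E} in a bounded domain $\Omega$.
If $\Phi_\alpha(u)$ is pluriconvex, then it is strictly pluriconvex.
\end{lemma}
{\bf Proof.}
By Lemma~\ref{somewhere} and (S), it suffices to show that $\mu_{\Phi_\alpha(u)}$ is a time-independent
viscosity supersolution of \eqref{super}.
For $\gamma=1$ this is Lemma~\ref{visc}, applied to the solution $e^{-\lambda t}u$ of the heat equation.

Let $\gamma<1$ and $v:=-u^\alpha$, so that $\mu_v=\alpha\mu_{\Phi_\alpha(u)}$. Then $v$ is smooth and negative, and
\begin{equation}\label{v}
v^2\Delta v=-vF,\qquad F:=\alpha\lambda+\frac{1-\alpha}{\alpha}|\nabla v|^2.
\end{equation}
Let $\psi$ touch $\mu_v$ from below at $x_0$. Apply Lemma~\ref{key} to $v$ with $\sigma=1/v(x_0)<0$.
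By (i), (ii) and \eqref{killing}, each of $X\overline Xv$, $XF$ and $X\overline XF$ is $\approx0$.
Hence $X\overline X(vF)\approx0$. On the other hand, since $c=Xv/v$ at $x_0$,
\[
X\overline X(v^2\Delta v)=v^2\big[X\overline X\Delta v+4\re(\overline c\,X\Delta v)+2|c|^2\Delta v\big]+2v\,\Delta v\,X\overline Xv.
\]
By \eqref{v} and (iii) we obtain $\Delta\psi\le C(|\psi|+|\nabla\psi|)$ at $x_0$, with $C$ locally bounded in $\Omega$.
\quad$\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{T3}.}
By Lemma~\ref{strict} it suffices to prove pluriconvexity. For $\gamma=1$ this is Corollary~\ref{C1}~(ii).
For $\gamma<1$ we use the standard existence, uniqueness and comparison results for sublinear equations (see \cite{BO}).
In this case a change of $\lambda$ only multiplies the solution by a constant.

First let $\Omega$ be regular. For each $\gamma\in[0,1]$ there is a unique pair $(u_\gamma,\lambda_\gamma)$
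solving \eqref{E} with $\max u_\gamma=1$.
Testing the equation with $u_1$ and using $u_\gamma^\gamma\ge u_\gamma$, we find $\lambda_\gamma\le\lambda_1$.
So $\{u_\gamma\}$ is bounded in $C^1(\overline\Omega)$.
By the Schauder estimates, it is bounded in $C^{2,\gamma_0}(\overline\Omega)$ for $\gamma\in[\gamma_0,1]$, where $0<\gamma_0<1$.
Any uniform limit of these functions is superharmonic with maximum one, and hence positive.
By uniqueness, the map $\gamma\mapsto u_\gamma$ is therefore continuous from $[0,1]$ to $C(\overline\Omega)$
and from $(0,1]$ to $C^2(\overline\Omega)$.

Let $J$ be the set of $\gamma\in[0,1]$ for which $\Phi_{(1-\gamma)/2}(u_\gamma)$ is pluriconvex.
It contains $1$, and it is closed by Lemma~\ref{basic}~(ii). Let $\gamma_*\in J$ be positive.
By the Hopf lemma and Lemma~\ref{bdry}, there is a compact set $E\subset\Omega$ outside which
$\Phi_{(1-\gamma)/2}(u_\gamma)$ is strictly pluriconvex for all $\gamma\in[\gamma_*/2,1]$.
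On $E$ it is strictly pluriconvex for $\gamma=\gamma_*$ by Lemma~\ref{strict}, and hence for $\gamma$ near $\gamma_*$.
Thus $J\cap(0,1]$ is open in $(0,1]$, and $J=[0,1]$.

Now let $\Omega$ be bounded and admissible, and let $\gamma<1$.
Let $u_j$ solve \eqref{E} in the regular domain $\Omega_j$ of Lemma~\ref{exhaust}.
By comparison, $u_j\le u_{j+1}\le u$. So the $u_j$ increase to a solution $u_\infty\le u$ of \eqref{E} in $\Omega$.
Both $u$ and $u_\infty$ belong to $H^1_0(\Omega)$, and testing each equation with the other solution gives
\[
\int_\Omega u\,u_\infty\,(u_\infty^{\gamma-1}-u^{\gamma-1})=0.
\]
Hence $u_\infty=u$, and Lemma~\ref{basic}~(ii) completes the proof.
\quad$\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{T4}.}
The space $M=G/K$ is simply connected and nonpositively curved, and the form $\langle Y\times W,U\rangle$ is alternating.
Its curvature tensor is $R(Y,W)U=-[[Y,W],U]=(Y\times W)\times U$, which is \eqref{curv} by the Jacobi identity.
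So \eqref{flat} defines complex Killing fields on all of $M$.

Lemma~\ref{key} now holds with $\Sigma=M$ and with $C$ depending also on $M$.
Indeed, take a minimizing pair with $|e|^2+|f|^2=1$.
Change the sign of $f$ if necessary, so that $\langle\nabla w,e\times f\rangle\ge0$, and set $Z=e+if$.
Steps 2 and 3 apply to every vector of an orthonormal basis, and Steps 1 and 4 are not needed.

Lemma~\ref{basic} holds with averages taken over $G$.
To treat the distance function, let $A:=i\nabla r\times$.
This is a Hermitian operator, parallel along radial geodesics, and $A^2=-R(\cdot,\nabla r)\nabla r$.
The Jacobi equation gives $\nabla^2(r^2/2)=rA\coth(rA)$, where $s\coth s=1$ at $s=0$.
For $Z=e+if$ we have $\langle AZ,\overline Z\rangle=2\langle\nabla r,e\times f\rangle$.
Since $s\coth s>|s|$, the function $r^2$ is strictly pluriconvex.
Likewise $\nabla^2r\ge|A|$: both operators annihilate $\nabla r$, and $\nabla^2r=A\coth(rA)$ on its orthogonal complement.
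So $r$ is pluriconvex, and so are Busemann functions and their finite-valued suprema.
This shows that balls and horoconvex domains are admissible.

The proofs of Lemmas~\ref{somewhere}, \ref{exhaust}~(i) and \ref{bdry} now apply without change.
In particular, every admissible domain of $M$ is exhausted by regular domains.
The proofs of the asserted results use the geometry only through these lemmas and Lemma~\ref{key}, so they hold in $M$.
\quad$\Box$

\appendix
\section{Appendix}

We show that the constant in \eqref{C} is optimal.
The example has two large ends joined by a long neck, a mechanism that also appears in \cite{Bo}.

\begin{proposition}\label{sharp}
For every $\kappa\in(0,1)$ there is a smooth bounded convex domain $\Omega\subset\HH^N$,
with all principal curvatures greater than $\kappa$, whose first Dirichlet eigenfunction has a nonconvex superlevel set.
For each $y\in\Omega$, the same holds for $\Gamma_\Omega(\cdot,y,t)$ when $t$ is large.
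\end{proposition}
{\bf Proof.}
Choose $R$ with $\tanh R>\kappa$, and set $q:=(N-1)/2$.
Fix a unit speed geodesic $\zeta:\RR\to\HH^N$ and set $o:=\zeta(0)$.
Let $d$ be the distance from $\zeta$, and let $s$ be the parameter of the nearest point of $\zeta$.
Then $\Delta\log\cosh d=2q$, $\Delta s=0$, $|\nabla s|=1/\cosh d$ and $\langle\nabla s,\nabla d\rangle=0$.
Hence the function $h:=\cosh(qs/2)\,(\cosh d)^{-q}$ satisfies
\[
-\frac{\Delta h}{h}=q^2+\frac{3q^2}{4\cosh^2d}\ge\Lambda:=q^2+\frac{3q^2}{4\cosh^2(R+1)}
\quad\mbox{in}\quad\{d\le R+1\}.
\]
Choose $s_0$ so that $h>1$ on $\{|s|=s_0,\ d\le R+1\}$.
The first eigenvalue of a ball tends to $q^2$ as its radius tends to infinity.
So we can fix a radius $a$ for which it is less than $\Lambda$.

In the Klein model centered at $o$, the balls of radius $a$ about $\zeta(\pm L)$ shrink to the endpoints of a diameter as $L\to\infty$.
For large $L$ they are therefore contained in a smooth convex body $E$, symmetric about $o$, with
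\[
E\cap\{|s|\le s_0+R\}\subset\{d\le1\}.
\]
Let $\Omega$ be the open $R$-neighborhood of $E$.
Its principal curvatures are at least $\tanh R$, its first eigenvalue satisfies $\lambda_1<\Lambda$,
and $\Omega\cap\{|s|\le s_0\}\subset\{d\le R+1\}$.

Let $\phi$ be its first eigenfunction, with $\max\phi=1$.
By the maximum principle, the maximum of $\phi/h$ on $\overline\Omega\cap\{|s|\le s_0\}$ is attained on $\{|s|=s_0\}$.
Since $h(o)=1$, we obtain $\phi(o)<1$.
By symmetry, $o$ is the midpoint of two points where $\phi=1$. So $\phi$ has a nonconvex superlevel set.
The last assertion follows because $e^{\lambda_1t}\Gamma_\Omega(\cdot,y,t)$ converges to a positive multiple of $\phi$.
\quad$\Box$

\end{document}
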